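\documentclass{amsart}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsfonts}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}

\begin{document}
\title[On the Karimov--Repov\v{s} compacta]
{On the noncontractible compacta of Karimov and Repov\v{s}: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Karimov and Repov\v{s} that the
one-point compactification of the infinite mapping cylinder of any admissible
spectrum is:
(i) weakly contractible;
(ii) acyclic in all classical homology and cohomology theories;
(iii) homologically and cohomologically locally connected; and
(iv) a noncontractible Peano continuum.
The first three properties all come from one observation: each tail of the
compactified cylinder has the homotopy and \v{C}ech groups of the finite
complex at which it begins.
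\end{abstract}
\maketitle

\section{Introduction}

By Whitehead's theorem, homotopy groups decide whether a $CW$-complex is
contractible. For compacta they do not, even under strong local assumptions.
Karimov and Repov\v{s} \cite[Theorem 3.1]{KR} showed that each inverse
sequence of a kind which they call admissible yields a noncontractible Peano
continuum which is weakly contractible, acyclic, homologically locally
connected, and polyhedral away from one point. Such sequences go back to Kahn
\cite{Kahn} and Taylor \cite{T}. Other weakly contractible, noncontractible
continua have been found since. There is a three-dimensional Peano continuum
\cite{3D}, and a cell-like $LC^\infty$ continuum due to Karimov and Kawamura
(as reported in \cite{3D}).

In this note we prove the theorem of \cite{KR}, for all admissible sequences,
by more elementary means. The original proof obtains noncontractibility from
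an auxiliary compactification, which is an absolute retract by a theorem of
Krasinkiewicz \cite{K}. It then treats the global and the local homotopy
groups in turn, and reaches the \v{C}ech and Borel--Moore groups through the
sheaf-theoretic comparison theorems for $HLC$ spaces. We need neither the
auxiliary compactification nor the comparison theorems. We show instead that
the $m$-th basic neighborhood of the point at infinity has the homotopy and
\v{C}ech groups of the $m$-th term of the sequence. The case $m=0$ gives all
the global vanishing statements. The case of large $m$ gives the local ones,
even uniformly in the degree.

The space itself, its detection by $K$-theory, and the idea of pushing maps
off cells of high dimension are taken from \cite{KR}. Its description as an
inverse limit of finite quotients is standard (cf.\ e.g.\ \cite{M}). So that
the existence of an example is not left to a citation, Section 4 includes a
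construction of one admissible sequence. The argument there is a special case
of that of Adams \cite{A}.

\section{Preliminaries}

Compacta are metrizable and coefficients are integral. A space is
{\it acyclic} in a given theory if it has the groups of a point. It is $HLC$
(resp.\ $clc$) if, for every $n$, each neighborhood $U$ of each point contains
a neighborhood $V$ of that point such that $V\hookrightarrow U$ induces zero in
reduced singular homology (resp.\ reduced \v{C}ech cohomology) of degree $n$.
We use the following textbook facts.

\smallskip
\noindent (A) Let a compactum $Z$ be obtained from a closed subset $W$ by
successively attaching finitely many cells of dimension $>n$. Then every map
$g:D^n\to Z$ can be deformed into $W$ by a homotopy which is stationary on
$g^{-1}(W)$ and keeps all other points in the closure of $Z\setminus W$
\cite[Lemma 4.10 and the proof of Theorem 4.8]{H}.

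\smallskip
\noindent (B) On compacta, \v{C}ech homology commutes with inverse limits,
while \v{C}ech cohomology and complex $K$-theory turn them into direct limits.
These functors are invariant under free homotopy. On compacta of the homotopy
type of a finite complex, the \v{C}ech and singular groups agree
\cite{ES,Kar}.

\smallskip
\noindent (C) The Borel--Moore homology of a compactum $Z$ fits into an exact
sequence \cite[V.3]{Br}
$$0\to \operatorname{Ext}(\check H^{n+1}(Z),\mathbb Z)\to H^{BM}_n(Z)\to
\operatorname{Hom}(\check H^{n}(Z),\mathbb Z)\to 0.$$

\section{The construction and the proof of the main theorem}

An inverse sequence
$$P_0 \stackrel{f_0}{\longleftarrow} P_1\stackrel{f_1}{\longleftarrow} P_2
\stackrel{f_2}{\longleftarrow}\cdots$$
of finite triangulable $CW$-complexes, with $P_0$ a point, is an
{\it admissible spectrum} \cite{KR} if:

\noindent (1) $P_i$ has a single vertex $p_i$, and $f_i(p_{i+1})=p_i$;

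\noindent (2) all other cells of $P_i$ have dimension at least $i$; and

\noindent (3) for $i\ge1$, the map
$f_i^*:\widetilde K^0(P_i)\to\widetilde K^0(P_{i+1})$ is an isomorphism of
nonzero groups.

\noindent (In \cite{KR} the last condition is printed with $i\geq 0$. The
index $0$ has to be left out, because $\widetilde K^0(P_0)=0$.)

Let $T=C(f_0,f_1,\dots)$ be the infinite mapping cylinder. It is formed from
$P_0$ and the products $P_{i+1}\times[i,i+1]$ by identifying $(x,i)$ with
$f_i(x)\in P_i=P_i\times\{i\}$. As in \cite{KR}, we regard $T$ as a locally
finite polyhedron. Of this we use only that its points have arbitrarily small
contractible neighborhoods. Let $P^*=T\cup\{\infty\}$ be its one-point
compactification.

Write $T[m,k]$ for the part of $T$ between the levels $m$ and $k$ inclusive.
It strongly deformation retracts onto $P_m$. The compact {\it tails}
$$U_m=\{\infty\}\cup\bigcup_{k\ge m}T[m,k]$$
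form a neighborhood base at $\infty$, and $U_0=P^*$. Since the tails shrink
to a point,
\begin{equation}\label{lim}
U_m=\varprojlim_{k>m}\ U_m/U_k,\qquad U_m/U_k=T[m,k]/P_k. \tag{$*$}
\end{equation}
Each of these quotients has the homotopy type of a finite complex.

\begin{thm}[Karimov--Repov\v{s}]\label{main}
For every admissible spectrum, the space $P^*$ is:

(i) weakly homotopy equivalent to a point;

(ii) acyclic in singular, \v{C}ech and Borel--Moore homology;

(iii) acyclic in singular and \v{C}ech cohomology;

(iv) an $HLC$ space;

(v) a $clc$ space; and

(vi) a noncontractible Peano continuum.
\end{thm}

\begin{proof}
We begin with (vi). The compactum $P^*$ is a Peano continuum, because $T$ is
locally connected and all tails are connected. The space $C=T[0,k+1]$ is
contractible, so the coboundary $\widetilde K^0(B)\to K^1(C/B)$ is an
isomorphism for both $B=T[k,k+1]$ and $B=P_{k+1}$. The two quotients are
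$P^*/U_k$ and $P^*/U_{k+1}$. Hence the bonding homomorphism
$K^1(P^*/U_k)\to K^1(P^*/U_{k+1})$ is identified with the restriction
$\widetilde K^0(T[k,k+1])\to\widetilde K^0(P_{k+1})$, that is, with $f_k^*$.
By \eqref{lim}, (B) and (3) we get $K^1(P^*)\cong\widetilde K^0(P_1)\ne0$, so
$P^*$ is not contractible.

The remaining properties will follow from one statement.

\smallskip
\noindent{\bf Claim.} {\it For every $m\geq0$, the inclusion
$P_m\hookrightarrow U_m$ is a weak homotopy equivalence and induces
isomorphisms in \v{C}ech homology and cohomology.}
\smallskip

By (2), the reduced homology and cohomology of $P_k$ vanish in degrees $<k$.
So the map $P_m\to T[m,k]/P_k$ induces isomorphisms in these degrees. Letting
$k\to\infty$ and using \eqref{lim} and (B), we obtain the assertion on
\v{C}ech groups.

For the weak equivalence we must deform a given map
$g:(D^n,\partial D^n)\to(U_m,P_m)$, $n\ge0$, into $P_m$, relative to
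$\partial D^n$. Put $N=m+n$. Let $A$ be the union of $T[m,N]$ and the arc
which runs from $p_N$ to $\infty$ along the edges
$\{p_{i+1}\}\times[i,i+1]$, $i\ge N$. Since $A$ strongly deformation retracts
onto $P_m$, it suffices to deform $g$ into $A$.

The compacta $Z_k=A\cup U_k$, $k\ge N$, decrease from $Z_N=U_m$ and have
intersection $A$. Each $Z_k$ is obtained from $Z_{k+1}$ by attaching finitely
many cells lying in $U_k$. These have the form $e$ or $e\times(i-1,i)$, where
$e\neq p_i$ is a cell of some $P_i$ with $i>N$, so their dimensions exceed
$n$. Starting from $g_N=g$, use (A) during the time interval $[k,k+1]$ to push
the map from $Z_k$ into $Z_{k+1}$. This defines a homotopy $g_t$,
$N\le t<\infty$, relative to $\partial D^n$. From time $k$ on, every point
either stays fixed or moves within $U_k$. Thus
$$d(g_s,g_t)\le\operatorname{diam}U_k\qquad\text{for } s,t\ge k.$$
As $\operatorname{diam}U_k\to0$, the homotopy extends continuously to
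$t=\infty$, and $g_\infty$ maps into $\bigcap Z_k=A$. The Claim is proved.

Weak equivalences induce isomorphisms in singular homology and cohomology
\cite[Proposition 4.21]{H}. So the Claim for $m=0$, together with (C), gives
(i), (ii) and (iii).

Properties (iv) and (v) need checking only at $\infty$. Given $m$, take
$k>\max(m,\dim P_m)$. By the Claim, the reduced singular and \v{C}ech groups
of $U_k$ vanish in degrees $<k$, and those of $U_m$ vanish in degrees $\ge k$.
Hence $U_k\hookrightarrow U_m$ induces zero in all degrees at once.
\end{proof}

\section{The Hawaiian groups and the spectrum of Adams and Taylor}

Let $\mathcal H^n$, $n\geq1$, be the compact bouquet of a null sequence of
$n$-spheres with common point $\theta$. The {\it Hawaiian group}
$\mathcal H_n(Z,z)$ consists of the pointed homotopy classes of maps
$(\mathcal H^n,\theta)\to(Z,z)$. The Claim also yields the following
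supplement to Theorem \ref{main}, noted in \cite[Section 4]{KR}.

\begin{cor}
$\mathcal H_n(P^*,x)=0$ for all $n\ge1$ and all $x\in P^*$.
\end{cor}

\begin{proof}
There is a neighborhood base $P^*=V_0\supset V_1\supset\cdots$ at $x$ with
$\pi_n(V_j,x)=0$ for all $j$. Indeed, for $j\geq 1$ take $V_j$ contractible if
$x\in T$, and $V_j=U_{n+j}$ if $x=\infty$. A map
$(\mathcal H^n,\theta)\to(P^*,x)$ sends the $k$-th sphere into some
$V_{j(k)}$, where $j(k)\to\infty$. Contract it there, relative to $\theta$.
Since $j(k)\to\infty$, these contractions together form a continuous homotopy.
\end{proof}

It remains to see that Theorem \ref{main} is not vacuous. Besides Bott
periodicity and the Freudenthal suspension theorem, we use the classical values
$\pi_{12}(S^8)=0$ and $\pi_{11}(S^8)=\mathbb Z/24$, the latter generated by
the suspended Hopf map $\nu$ \cite{Toda}. We also use the homomorphism
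$e:\pi_{11}(S^8)\to\mathbb Q/\mathbb Z$ of \cite[\S7]{A}. To compute
$e(\gamma)$, one extends a fixed generator $u$ of $\widetilde K^0(S^8)$ over
$S^8\cup_\gamma e^{12}$ and evaluates the Chern character of the extension on
the top cell. We have $e(\nu)=\pm1/12$, because the mapping cone of $\nu$ is
$\Sigma^4\mathbb HP^2$ and the tautological bundle on $\mathbb HP^2$ has Chern
character $2+y+y^2/12$, for a generator $y$ of $H^4(\mathbb HP^2)$.

\begin{thm}[Adams \cite{A}, Taylor \cite{T}]
Admissible spectra exist.
\end{thm}

\begin{proof}
Let $M^n=S^{n-1}\cup_3e^n$ be the Moore space, and let $c:M^8\to S^8$ collapse
the bottom sphere. For even $n$ we have $\widetilde K^0(M^n)=\mathbb Z/3$.

Since $8\nu$ has order $3$, it extends to a map $b:M^{12}\to S^8$. Suppose
that $b^*u=0$. Then $u$ extends over the mapping cone $W$ of $b$. This cone
contains $S^8\cup_{8\nu}e^{12}$ and has $H^{12}(W;\mathbb Q)=0$, so we would
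get $e(8\nu)=0$. But $e(8\nu)=\pm2/3$. Therefore $b^*u\neq0$.

The spaces $M^8$ and $S^8$ are $6$-connected, so maps from $M^{12}$ into them
lie in the stable range. Hence the sequence
$$[M^{12},M^8]\stackrel{c_*}{\longrightarrow}[M^{12},S^8]
\stackrel{3}{\longrightarrow}[M^{12},S^8]$$
is exact. As $\pi_{12}(S^8)=0$, restriction embeds $[M^{12},S^8]$ in
$\pi_{11}(S^8)$, so $3b=0$. Thus $b\simeq ca$ for some $a:M^{12}\to M^8$. The
induced homomorphism $a^*:\mathbb Z/3\to\mathbb Z/3$ is nonzero, since
$a^*c^*u=b^*u$, and so it is an isomorphism.

For $i\ge1$, let $P_i$ be a triangulated copy of $M^{4i+4}$, and let $f_i$ be
a pointed piecewise linear approximation of $\Sigma^{4(i-1)}a$. Conditions (1)
and (2) hold for the three-cell structure on $P_i$, and (3) follows from Bott
periodicity. Mapping cylinders of piecewise linear maps can be triangulated
compatibly with their ends (cf.\ \cite{Co}), so $T$ is a polyhedron.
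\end{proof}

\section{Epilogue}

Condition (3) entered the proof of Theorem \ref{main} only through
noncontractibility, and there it is enough that
$\varinjlim\widetilde K^0(P_i)\neq0$. The Claim also shows that $P^*$ is
$LC^\infty$. A finite-dimensional $LC^\infty$ compactum is an ANR, and
Whitehead's theorem applies to it. This construction therefore cannot produce
the finite-dimensional example asked for in \cite[Problem 5.1]{KR}. For that
problem we refer to \cite{3D}.

\end{document}
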